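\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\All}{\mathcal{G}}
\newcommand{\Conn}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{A Decidable Characterisation of First-Order Graph Languages of Bounded Degree and Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is decidable whether a language of finite graphs, given by a sentence of counting monadic second-order logic and having bounded degree and bounded treewidth, is definable in first-order logic with the neighbour relation. This holds for definability among all graphs, and for definability among connected graphs. The second version contains the membership problems for FO with successor on words and ranked trees, and for FO with neighbour on words. Behind the algorithm is a characterisation that needs no regularity assumption: a language of bounded degree and treewidth is first-order definable if and only if it is Hanf-local and aperiodic under disjoint union. We also describe the graphs in such a language. After contracting sets of bounded diameter, each component is a tree with a bounded number of extra edges.
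\end{abstract}

\section{Introduction}

We study the membership problem for \emph{first-order logic with the neighbour relation} on graphs. Graphs are finite, simple and undirected, and their vertices carry letters from a finite alphabet $A$. The atomic formulas of the logic, FO for short, are $x=y$, the label tests $P_a(x)$ for $a\in A$, and $N(x,y)$, which says that $x$ and $y$ are adjacent. A \emph{language} is a class of graphs closed under isomorphism.

A word can be seen as a path whose first and last vertices are marked. Gastin, Manuel and Govind \cite{GMG} showed that on words the neighbour relation is weaker than the successor relation. For instance, no sentence tells $c^nabc^n$ from $c^nbac^n$ for all $n$. Manuel and Nevatia \cite{MN} characterised the definable word languages by locally hermitian products of involution semigroups. They left decidability open, and traced the difficulty to the lack of a delay theorem, that is, of a computable bound on the radius that a defining sentence has to inspect.

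The logic in question is the usual first-order logic of graphs, so the problem can be asked of graph languages in general. Let $\All$ be the class of all graphs and $\Conn$ the class of connected graphs. Throughout, $\U$ is one of these two classes. A language $L\subseteq\U$ is \emph{definable within $\U$} if it consists of the graphs in $\U$ that satisfy some FO sentence. The sentence receives no promise other than membership in $\U$. In particular, if $L$ has bounded treewidth, then the sentence has to reject the graphs of large treewidth.

For example, paths and ladders are definable within $\Conn$, but not within $\All$. Trees of degree at most three are not definable within $\Conn$. They become definable once each vertex is labelled by its distance from a root modulo three.

Definability can be described by counting neighbourhoods. The \emph{ball} $B_r(x)$ is the subgraph formed by the paths of length at most $r$ that start at $x$. The \emph{$r$-type} of $x$ is the isomorphism type of this ball, with $x$ distinguished.

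\begin{definition}
Let $r,t\geq1$. We write $G\approx_r H$ if each $r$-type occurs equally often in $G$ and in $H$. We write $G\approx_r^t H$ if each $r$-type occurs either equally often in both graphs, or at least $t$ times in both.
\end{definition}

\begin{theorem}[Hanf's theorem, see \cite{FSV}]\label{thm:hanf}
A language $L\subseteq\U$ of bounded degree is definable within $\U$ if and only if there are $r,t$ such that $G\in L$, $H\in\U$ and $G\approx_r^tH$ imply $H\in L$.
\end{theorem}

This gives no algorithm. There is no bound on $r$, and $H$ ranges over graphs of arbitrary treewidth, on which even satisfiability is undecidable.

\paragraph*{Our results}
Call a language \emph{regular} if it is defined by a sentence of counting monadic second-order logic (CMSO), and has bounded degree and bounded treewidth. Our main result, Theorem~\ref{thm:main}, is that definability of regular languages is decidable, both within $\All$ and within $\Conn$. The question of \cite{GMG,MN} is the case in which all graphs of the language are paths.

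The proof rests on two theorems about arbitrary languages of bounded degree and treewidth. Call $L$ \emph{Hanf-local} if it is closed under $\approx_r$ for some $r$. Call it \emph{aperiodic} if there is a $p$ such that, for all graphs $G$ and $Z$,
\[
G+pZ\in L \iff G+(p+1)Z\in L,
\]
where $+$ is disjoint union. Theorem~\ref{thm:char} states that $L$ is definable within $\All$ if and only if it is Hanf-local and aperiodic. Theorem~\ref{thm:shape} states that the graphs of a definable language are, at large scale, disjoint unions of trees with boundedly many extra edges each.

\paragraph*{Related work}
Membership for FO with successor on words is decidable \cite{TW,BP}, by an argument that uses Straubing's delay theorem \cite{Straubing}. Boja\'nczyk \cite{BojLTT} gave another algorithm, which works with vectors of occurrence counts, as we do. Benedikt and Segoufin \cite{BS} solved the problem for rooted trees with the child relation, by aperiodicity and closure under guarded swaps. Their theorem is the closest predecessor of ours, and our moves generalise their swaps. Theorem~\ref{thm:main} contains their decidability result for ranked trees, but not the one for unranked trees.

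On graphs, Boja\'nczyk showed how to decide whether counting can be removed from a CMSO definition of a language of bounded treewidth \cite{BojMonads}. He also decided definability in separator logic on graphs of bounded pathwidth \cite{BojSep}. That logic is the graph analogue of FO with order. We know of no published membership algorithm for FO itself that goes beyond words and trees. One obstacle is that FO-similar graphs need not have FO-similar tree decompositions \cite{GrangeDec}. Further sources of the techniques are given where they are used.

\paragraph*{Organisation of the paper}
Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:shape} determines the shape of definable languages, and reduces the problem to graphs with few cycles. Section~\ref{sec:moves} proves the characterisation within $\All$, and Section~\ref{sec:conn} treats connected graphs. The algorithm is given in Section~\ref{sec:decide}, and Section~\ref{sec:concl} concludes.

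\section{Graph Languages, Colourings and Kits}\label{sec:prelim}

The \emph{cyclomatic number} of a graph is its number of edges, minus its number of vertices, plus its number of components. A graph is \emph{$b$-thin} if each component has cyclomatic number at most $b$. Its treewidth is then at most $b+1$. A language is $b$-thin if all its graphs are, and \emph{thin} if it is $b$-thin for some $b$.

\subsection{Regular languages}

A regular language is presented by a CMSO sentence, together with bounds on the degree and treewidth of its models. Sentences may quantify over sets of edges; for bounded degree or bounded treewidth this adds no power.

We use two standard facts \cite{CE}. First, for a fixed quantifier rank and fixed moduli there is a computable bound on the number of CMSO types. The type of two graphs joined at distinguished vertices is determined by their types. Second, suppose that $G$ is defined by monadic formulas inside a fixed number of copies of $J$. Then CMSO properties of $G$ translate effectively into CMSO properties of $J$.

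We also use the decidability of cost monadic logic.

\begin{theorem}[Colcombet and L\"oding \cite{CL}]\label{thm:cost}
Let $\psi(n)$ be a CMSO sentence that may also contain atoms $|X|\leq n$, each under an even number of negations. Given $\psi$ and $k$, one can decide whether there is an $n$ such that all graphs of treewidth at most $k$ satisfy $\psi(n)$. If there is, one can compute it.
\end{theorem}

The theorem is proved in \cite{CL} for finite ranked trees, on which modulo counting is monadically definable. It transfers to graphs of treewidth at most $k$ by their usual interpretation in ranked trees, in which each vertex and each edge is one node. A value of $n$ is found by trying all values in turn.

\subsection{Colourings}

Fix a degree bound $d$. A \emph{distance-$\rho$ colouring} gives each vertex one of $(d+1)^\rho$ colours, so that distinct vertices at distance at most $\rho$ get distinct colours. Every partial colouring with this property extends greedily to a total one. Let $L^{(\rho)}$ be the language of all distance-$\rho$ colourings of graphs in $L$, with the colours added to the labels.

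The next proposition belongs to a family of collapse results for invariant logics on bounded degree \cite{GrangeSucc,LTW,Aoki}. The division into rare and frequent types follows \cite{GrangeSucc}.

\begin{proposition}\label{prop:colour}
A language $L\subseteq\U$ of bounded degree is definable within $\U$ if and only if $L^{(\rho)}$ is.
\end{proposition}

\begin{proof}
The direction from left to right is clear. For the converse, take $r,t$ for $L^{(\rho)}$ from Theorem~\ref{thm:hanf}. It suffices to show the following: if $G\in L$ and $H\in\U$ agree on all sentences of a large enough quantifier rank, then they have $\approx_r^t$-equivalent colourings.

Put $R=r+\rho$. The $R$-type of $x$ determines which colourings of $B_r(x)$ are admissible. Let $h$ be the number of $R$-types, and let $1=a_0<\dots<a_{h+1}$ be a sequence that grows fast enough for the choice made below. For some $i\leq h$, no $R$-type has its number of occurrences in $G$ in the interval $[a_i,a_{i+1})$. Call a type \emph{frequent} if it occurs in $G$ at least $a_{i+1}$ times. Call the vertices of all other types \emph{rare}.

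There are boundedly many rare vertices in $G$. So, if the rank is large, the frequent types occur at least $a_{i+1}$ times in $H$ as well. Moreover, the unions of the $R$-balls around the rare vertices of $G$ and of $H$ are isomorphic, with rare vertices corresponding to rare vertices. Use this isomorphism to colour the $r$-balls around rare vertices in the same way in both graphs.

For each frequent type and each admissible colouring of its $r$-ball, choose $t$ vertices of that type in each graph, and give their $r$-balls that colouring. Since $a_{i+1}$ is large compared with $a_i$, the chosen vertices can be taken at distance more than $2r+\rho$ from each other and from the rare vertices. Extend both colourings greedily.

A coloured $r$-type that occurs at a non-rare vertex of either graph now occurs at least $t$ times in both. Any other coloured $r$-type occurs only at rare vertices, and hence equally often in both.
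\end{proof}

\subsection{Kits and assemblies}

\begin{definition}
A \emph{kit} consists of a finite set of \emph{kinds}, with an involution $\star$ that has no fixed point, and a finite set $\mathcal T$ of \emph{piece types}. Each piece type has a finite list of \emph{ports}, and each port has a kind.

A vector $m\in\mathbb N^{\mathcal T}$ specifies a collection of pieces. An \emph{assembly} of $m$ is a perfect matching of their ports in which kind $\kappa$ is always joined to kind $\kappa^\star$. We regard it as a multigraph on the pieces.
\end{definition}

A vector has an assembly if and only if it is \emph{balanced}, meaning that it has equally many ports of kinds $\kappa$ and $\kappa^\star$, for each $\kappa$. The minimal nonzero balanced vectors are called \emph{atoms}. By Dickson's lemma there are finitely many. A nonnegative difference of balanced vectors is balanced, so every balanced vector is a sum of atoms. Every assembly of an atom is connected.

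From each pair $\{\kappa,\kappa^\star\}$ we choose one kind. Its ports are \emph{tails}, and those of the other kind are \emph{heads}. An edge points from its tail to its head, and has the kind of its tail. A \emph{switch} exchanges the heads of two edges of the same kind. Any two assemblies of the same pieces are linked by a sequence of switches.

\section{The Shape of Definable Languages}\label{sec:shape}

\subsection{Few cycles at large scale}

The \emph{quotient} of a partition of the vertices of $G$ is the simple graph on the parts in which two parts are adjacent if an edge joins them. Diameters of parts are measured in $G$.

\begin{theorem}\label{thm:shape}
Let $L\subseteq\U$ have bounded degree and bounded treewidth. Assume that $L$ is definable within $\U$, or that $L$ is Hanf-local. Then there is a $b$ such that every graph in $L$ has a partition into parts of diameter at most $b$ whose quotient is $b$-thin.
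\end{theorem}

\begin{proof}
There are $r,t$ such that either $L$ is closed under $\approx_r$, or $\U=\Conn$ and $L$ is closed under $\approx_r^t$ among connected graphs. Let $G^{2r}$ be the graph that joins vertices at distance at most $2r$ in $G$. For $G\in L$, it has bounded degree and treewidth less than some constant $n\geq2$. To see the latter, replace each bag of a tree decomposition of $G$ by its $r$-neighbourhood.

A graph of bounded degree and treewidth has a partition into parts of bounded size whose quotient is a forest \cite{DO}. Take such a partition of $G^{2r}$, and split each part into the components that it induces in $G^{2r}$. Call these \emph{clusters}, and let $\Gamma$ be the quotient of $G^{2r}$ by the clusters. Clusters have bounded diameter, and $\Gamma$ has bounded degree. A clique of $G^{2r}$ lies in one cluster or in two adjacent ones. This applies to every $r$-ball of $G$, and to every path of $G$ of length at most $2r$.

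The \emph{core} of $\Gamma$ is its largest subgraph of minimum degree at least two. A cluster is \emph{branching} if it has degree at least three in the core. We bound the number of branching clusters. It follows that $\Gamma$ is $b$-thin for a constant $b$, and so is the quotient of $G$, which is a subgraph of $\Gamma$.

Number the vertices of each cluster, and fix a distance-$2$ colouring of $\Gamma$. The \emph{label} $\lambda(C)$ of a cluster $C$ records
\begin{itemize}
\item its colour, and whether it lies in the core,
\item the labelled graph that $G$ induces on it, and
\item for each colour, the edges of $G$ from $C$ to its neighbour of that colour, as pairs of numbers.
\end{itemize}
The piece type of $C$ is $\lambda(C)$ together with the labels of its neighbours. It has a port of kind $(\lambda(C),\lambda(C'))$ for each neighbour $C'$, and $\star$ reverses pairs. As $G$ ranges over $L$, we obtain a finite kit. Each $\Gamma$ is an assembly of some vector $m$.

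Let $\Delta$ be any assembly over this kit. It is a simple graph, because of the colours. The labels describe a graph $G(\Delta)$, and $G(\Gamma)=G$. The degree of a vertex of $G(\Delta)$ is determined by its number and the label of its piece. Two adjacent pieces induce the same graph as two adjacent clusters with the same labels. By the observation on cliques, this has two consequences.
\begin{enumerate}
\item The $r$-type of a vertex of $G(\Delta)$ depends only on its number and the type of its piece.
\item In $G(\Delta)^{2r}$ each piece is connected, and adjacent pieces are joined by an edge. So $\Delta$ is a minor of $G(\Delta)^{2r}$, and $G(\Delta)$ is connected if $\Delta$ is.
\end{enumerate}

Suppose that the number of branching clusters is unbounded. Then for some $G\in L$ we have $m\geq\max(n^2,t)\,z$, where $z$ is an atom containing the type of a branching cluster. Let $Z$ be an assembly of $z$. Its pieces with core labels induce a subgraph of minimum degree at least two, with a vertex of degree at least three. So $Z$ has two edges $e_1,e_2$ outside a spanning tree.

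Take copies $Z_{i,j}$ of $Z$, with $i,j$ modulo $n$. Redirect the copy of $e_1$ in $Z_{i,j}$ to the corresponding head in $Z_{i+1,j}$, and the copy of $e_2$ to the head in $Z_{i,j+1}$. The result $\tilde Z$ is an assembly of $n^2z$. Even without the edges that wrap around, it is connected and has the $n\times n$ grid as a minor.

If $L$ is closed under $\approx_r$, let $\Delta$ be the disjoint union of $\tilde Z$ and an assembly of $m-n^2z$. Then $G(\Delta)\approx_rG$. Otherwise, obtain $\Delta$ from $\Gamma+\tilde Z$ by switching an edge that wraps around with an edge of $\Gamma$ of the same kind. Then $\Delta$ is connected, and $G(\Delta)\approx_r^tG$ because $m\geq tz$. In both cases $G(\Delta)\in L$, while $G(\Delta)^{2r}$ has treewidth at least $n$. This is a contradiction.
\end{proof}

To apply Theorem~\ref{thm:cost}, we need a version of this conclusion that does not mention partitions. We use a variant of the known criteria for being quasi-isometric to a tree \cite{Manning,BergerSeymour}.

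\begin{definition}
A graph is \emph{$n$-tree-like} if, whenever three vertices divide a cycle into three paths, some connected subgraph with at most $n$ vertices meets all three paths. It is \emph{almost $n$-tree-like} if it becomes $n$-tree-like after deleting at most $n$ vertices from each component.
\end{definition}

\begin{lemma}\label{lem:treelike}
Under the hypotheses of Theorem~\ref{thm:shape}, there is an $n$ such that all graphs in $L$ are almost $n$-tree-like.
\end{lemma}

\begin{proof}
Consider one component. Delete at most $b$ parts so that the quotient becomes a forest, and let $G'$ be the remaining graph. Call a remaining part \emph{bad} if it was within distance $b$ of a deleted vertex, and \emph{good} otherwise. There are boundedly many bad parts, and good parts have diameter at most $b$ in $G'$.

Divide a cycle of $G'$ into three paths. Their images in the forest are pairwise intersecting subtrees, so some part $P$ meets all three. If $P$ is good, we are done. Otherwise, let $S$ be the union of the parts in the maximal subtree of bad parts that contains $P$. Each maximal stretch of the cycle outside $S$ begins and ends in the same good part. Replace it by a path in $G'$ of length at most $b$. The resulting closed walk has bounded length, and contains all vertices of the cycle that lie in $P$.
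\end{proof}

\subsection{A local construction of trees}

Next we turn tree-like graphs into trees. It is essential that the construction is local. A Borel construction of this kind appears in \cite{CPTT}. Ours uses submodularity to select nested cuts, in the manner of Gomory and Hu \cite{GH} and of Dicks and Dunwoody \cite{DD}.

\begin{lemma}\label{lem:tree}
From $d$ and $n$ one can compute $\rho$ and $R$ with the following property. Let $G$ be connected and $n$-tree-like, of degree at most $d$. Suppose that $G$ carries a distance-$\rho$ colouring, and a second colouring by integers that are distinct on vertices within distance $R$. Then there is a tree $T_G$ on the vertices of $G$ such that
\begin{enumerate}
\item vertices adjacent in one of $G$ and $T_G$ are at distance at most $R$ in the other, and
\item a fixed algorithm computes the neighbours of $x$ in $T_G$ from $d$, $n$ and the coloured ball $B_R(x)$.
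\end{enumerate}
\end{lemma}

\begin{proof}
All constants below are computable from $d$ and $n$. We may assume that $G$ has at least two vertices.

A \emph{cut} is a partition of the vertices into two nonempty sides $X$ and $\bar X$, and we name it by either side. Its \emph{boundary} $\delta X$ is the set of edges between the sides. A \emph{bond} is a cut whose boundary is minimal under inclusion. Every boundary is a disjoint union of boundaries of bonds. We begin with two observations.

(a) \emph{A nonempty set of edges is a boundary if and only if it meets every cycle of length at most $6n$ in an even number of edges.} Indeed, the isometric cycles generate the cycle space. An isometric cycle of length more than $6n$, divided into three nearly equal paths, would contradict tree-likeness.

(b) \emph{If $v$ lies on a shortest path from $x$ to $y$, at distance more than $2n$ from both, then $B_{2n}(v)$ separates $x$ from $y$.} Otherwise, a path $Q$ that avoids the ball forms a cycle with a segment of the shortest path through $v$. Divide this cycle at $v$ and at the ends of $Q$. A connected subgraph with at most $n$ vertices that meets both halves of the segment lies in $B_{2n}(v)$. So it misses $Q$, a contradiction.

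\emph{Weights.} Let $s\geq d$ bound the number of edges that meet a ball of radius $2n$. Call a cut \emph{small} if its boundary has at most $s$ edges. The ends of the boundary edges of a small bond are within a constant distance $D$ of each other. Otherwise the boundary would split into two nonempty sets such that no cycle of length at most $6n$ meets both, and each would be a boundary by (a).

Two cuts $X,Y$ \emph{cross} if their four \emph{corners} $X\cap Y$, $X\cap\bar Y$, $\bar X\cap Y$ and $\bar X\cap\bar Y$ are nonempty. For small bonds $X,Y$, take balls of radius $D$ that contain the ends of $\delta X$ and of $\delta Y$ respectively. If the balls are disjoint, each lies on one side of the other cut, say in $\bar Y$ and in $\bar X$. Then no edge leaves $X\cap Y$, so this corner is empty. Hence, if $X$ and $Y$ cross, all ends of $\delta X\cup\delta Y$ are within distance $\rho=4D$ of each other.

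Number the unordered pairs of first colours $0,\dots,c-1$. Give an edge the weight $(s+1)2^c+2^i$, where $i$ is the number of the pair of colours at its ends. Let $w(X)$ be the total weight of $\delta X$. A cut that is lighter than a small cut is small. If two small bonds $X,Y$ cross, then distinct subsets of $\delta X\cup\delta Y$ have distinct weights.

Call a small bond \emph{reducible} if, for one of its sides $X$ and some small bond $Y$ crossing it, both $X\cap Y$ and $X\cap\bar Y$ are lighter than $X$. The other small bonds are \emph{irreducible}.

(c) \emph{Irreducible bonds do not cross.} Suppose that $X$ and $Y$ do, with $w(X)\leq w(Y)$. Counting edges gives
\begin{align*}
w(X\cap\bar Y)+w(\bar X\cap Y)&\leq w(X)+w(Y),\\
w(X\cap Y)+w(\bar X\cap\bar Y)&\leq w(X)+w(Y).
\end{align*}
As $Y$ is irreducible and weights are distinct, each side of $Y$ contains a corner heavier than $Y$. Say $\bar X\cap Y$ is one of them. Then $X\cap\bar Y$ is lighter than $X$. So the heavy corner inside $\bar Y$ is $\bar X\cap\bar Y$, and $X\cap Y$ is lighter than $X$ too. Thus $X$ is reducible, a contradiction.

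(d) \emph{If a small cut separates $x$ from $y$, then so does an irreducible bond whose boundary is within bounded distance of the boundary of that cut.} First pass to a bond that separates $x$ from $y$ and whose boundary is a subset of the given one. If it is reducible, one of the two lighter corners separates $x$ from $y$, and we repeat with that corner. Each round lowers the weight and moves the boundary by at most $\rho$. Weights of small cuts are bounded integers, which proves (d).

\emph{The tree.} By (c), there is a tree $T$, with the vertices of $G$ placed at some of its nodes, whose edges correspond bijectively to the irreducible bonds \cite{Buneman}. When $T$ is rooted at the node of a vertex $x$, its other nodes are the sides of these bonds that do not contain $x$, ordered by inclusion. A vertex sits at the least such side that contains it, or at the root if there is none. Thus $d_T(x,y)$ is the number of irreducible bonds separating $x$ from $y$. By (d), applied to singletons, distinct vertices sit at distinct nodes.

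An edge of $G$ lies in the boundary of at most $\ell$ small bonds, for a constant $\ell$. So $d_T\leq\ell\,d_G$. Conversely, apply (b) and (d) at regular intervals along a shortest path. This gives $d_G\leq\ell'd_T$ for a constant $\ell'$.

Every edge of $T$ lies on the path in $T$ between the ends of some edge of $G$. So every node is within distance $\ell$ of a vertex. Assign each node to a nearest vertex, breaking ties by the least second colour. For $R\geq2\ell\ell'$ the candidates have distinct colours. If a node is assigned to $x$, then so is the next node towards $x$. Hence the nodes assigned to $x$ form a subtree. Contracting these subtrees gives $T_G$, and the first claim holds for large $R$.

\emph{Locality.} In a large enough ball around $x$, we can recognise the boundaries of the small bonds near $x$, by (a). We can tell whether such a bond separates two nearby vertices, by counting its edges on a path between them. A nonempty corner of two cuts contains an end of one of their boundary edges. So we can also tell which small bonds near $x$ cross, which are irreducible, and how their sides are included in one another.

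Root $T$ at $x$. The bonds and vertices at depth at most $2\ell+1$ are near $x$, since $d_G\leq\ell'd_T$. An ancestor of a nearby bond or vertex is nearby as well, because it separates $x$ from a nearby vertex. We can therefore reconstruct $T$ to depth $2\ell+1$, with the vertices in it. This determines the neighbours of $x$ in $T_G$.
\end{proof}

\begin{proposition}\label{prop:thin}
Let $L\subseteq\U$ have bounded degree and consist of almost $n$-tree-like graphs. There are a number $b$ and a $b$-thin language $K\subseteq\U$ of bounded degree such that the following hold.
\begin{enumerate}
\item $K$ is definable within $\U$ if and only if $L$ is.
\item If $L$ is Hanf-local and aperiodic, then so is $K$.
\item If $L$ is regular, then so is $K$, and both $K$ and $b$ are computable from $L$ and $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d$ be the degree bound, and take $\rho,R$ from Lemma~\ref{lem:tree}. Call a graph \emph{prepared} if it has degree at most $d$, and carries a distance-$\rho$ colouring and a distance-$2R^2$ colouring. Let $L'$ consist of all prepared versions of graphs in $L$. By Proposition~\ref{prop:colour}, applied twice, $L'$ is definable within $\U$ if and only if $L$ is.

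For any prepared graph $G$, define a graph $\hat G$ on the same vertices as follows. Run the algorithm of Lemma~\ref{lem:tree} at each vertex, letting it select no neighbours if one of its steps fails. Join two distinct vertices if each selects the other. Then add every edge of $G$ whose ends are not joined by a path of length at most $R$ made of these edges. Finally, add to the label of each vertex the set of second colours of its neighbours in $G$.

Vertices adjacent in one of $G$ and $\hat G$ are at distance at most $R$ in the other. So $\hat G$ has bounded degree, and the same components as $G$. We recover $G$ from $\hat G$ by joining two vertices if they are within distance $R$ and each lists the colour of the other. This \emph{decoding} makes sense for any graph over the new alphabet. Put $K=\{\hat G\mid G\in L'\}$.

Let $G\in L'$, and let $X$ be a set with at most $n$ vertices in each component such that $G-X$ is $n$-tree-like. By Lemma~\ref{lem:tree}, $\widehat{G-X}$ is a forest. Its edges agree with those of $\hat G$ except within a bounded distance of $X$. Hence $K$ is $b$-thin, for a computable $b$.

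Encoding and decoding are given by FO formulas that inspect a bounded radius, and they commute with disjoint union. A prepared graph $G$ is in $L'$ if and only if $\hat G\in K$. A graph $H$ is in $K$ if and only if it obeys the degree bound of $K$, and its decoding $G$ satisfies $G\in L'$ and $\hat G=H$. Apart from membership in $L$, these conditions only constrain the type, of a fixed radius, of each vertex of $H$. Also, the $r$-type of a vertex in $G$ is determined by its type in $H$ of a radius depending on $r$. All three claims follow.
\end{proof}

\section{Moves and the Characterisation of FO}\label{sec:moves}

\subsection{Patterns and moves}

\begin{definition}
Let $j,r\geq1$. A \emph{$(j,r)$-pattern} in $G$ consists of
\begin{enumerate}
\item at most $j$ connected graphs, called \emph{models},
\item at most $j$ \emph{distinguished} oriented bridges of the models, and
\item at most $j$ vertex-disjoint subgraphs of $G$, called \emph{guards}, each given as a copy of a model.
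\end{enumerate}
The copies of the distinguished bridges are called \emph{sites}. For each site $uv$, the subgraph $B_r(u)\cup B_r(v)$ must be contained in the guard of $uv$.

A \emph{move} along the pattern permutes, for each distinguished bridge, the heads of its copies.
\end{definition}

\begin{example}
In a word, take two guards that are mirror images of each other, with one site in each. Exchanging the heads reverses the factor between the sites. This is the operation behind the identity $exe^\star=ex^\star e^\star$ of \cite{GMG,MN}.
\end{example}

\begin{lemma}\label{lem:move}
A move along a $(j,2r)$-pattern preserves the $r$-type of every vertex.
\end{lemma}

\begin{proof}
The guards form a disjoint union of copies of the models. After the move, their vertices and edges again form such a union, because the distinguished edges are bridges. The move does not change the distance from any vertex to the set $E$ of ends of sites. A vertex at distance less than $2r$ from $E$ has all its edges in these copies.

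So if $x$ is at distance less than $r$ from $E$, then $B_r(x)$ is a copy of the same ball of a model before and after the move. For any other $x$, the ball contains no site and is unchanged.
\end{proof}

A language $K\subseteq\U$ is \emph{$(j,r)$-closed} if no move along a $(j,r)$-pattern leads from $K$ to $\U\setminus K$.

A \emph{pumping sequence} in $\All$ is a sequence $G_i=G+iZ$. A pumping sequence in $\Conn$ is given by connected graphs $G$ and $Z$, an edge $uv$ of $G$, and vertices $x,y$ of $Z$. To obtain $G_i$, replace $uv$ by $i$ copies of $Z$ and the edges $ux_1,y_1x_2,\dots,y_iv$. We call $K$ \emph{aperiodic within $\U$} if there is a $p$ such that, in every pumping sequence in $\U$, membership of $G_i$ in $K$ is constant for $i\geq p$. For $\U=\All$ this is the notion from the introduction.

\begin{lemma}\label{lem:necessary}
Let $K\subseteq\U$ have bounded degree and be definable within $\U$. Then $K$ is aperiodic within $\U$, and there is an $r_0$ such that $K$ is $(j,r_0)$-closed for every $j$.
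\end{lemma}

\begin{proof}
Take $r,t$ from Theorem~\ref{thm:hanf}. In a pumping sequence, $G_i\approx_r^tG_{i+1}$ for $i\geq4r+t$. By Lemma~\ref{lem:move}, we can take $r_0=2r$.
\end{proof}

\subsection{The kit of a thin language}

Let $K\subseteq\U$ be $b$-thin and of bounded degree, and let $r\geq1$. From now on, a \emph{coloured graph} is a graph with an additional distance-$2r$ colouring. Thus the colours in each $r$-ball are distinct. We say that a coloured graph is in $K$ if it is so once these colours are erased.

A \emph{link} is an edge that lies on no cycle of length at most $2r$. A link is a bridge of every $r$-ball that contains it, because the fundamental cycles of a breadth-first tree of the ball have length at most $2r$. The components left after deleting all links are called \emph{fragments}. In a $b$-thin graph, the edges of a fragment are covered by at most $b$ cycles of length at most $2r$. So fragments have bounded size.

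The piece type of a fragment is its isomorphism type, with each vertex labelled by its coloured $r$-type in the whole graph. For each link $uv$ with $u$ in the fragment, the piece type also records a port at $u$. The kind of this port is the pair of $r$-types of $u$ and $v$. The involution reverses pairs, and the tail of a link is its end with the smaller colour.

The piece types that occur in coloured graphs of $K$ form a finite kit. A coloured graph whose fragments all have types in this kit is an assembly of a vector, which we call \emph{its vector}.

\begin{lemma}\label{lem:switch}
In a coloured graph, switching two links of the same kind preserves the coloured $r$-type of every vertex.
\end{lemma}

\begin{proof}
Let the links be $uv$ and $u'v'$. A vertex has at most one neighbour of each colour. So $u\neq u'$ and $v\neq v'$, and neither $uv'$ nor $u'v$ is an edge. A ball $B_r(x)$ that contains neither link is unchanged.

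By symmetry, assume that $B_r(x)$ contains $uv$, and that $x$ lies on the side of $u$ of this bridge. The ball contains neither $u'$ nor $v'$, since its colours are distinct. Its part $P$ beyond the bridge is a ball of radius less than $r$ around $v$ in $G-uv$. Since $v$ and $v'$ have the same type, $P$ is isomorphic to the ball $P'$ of that radius around $v'$ in $G-u'v'$.

Now $P'$ has the same colours as $P$. So it is disjoint from the side of $u$ in $B_r(x)$, and it contains neither $u'$ nor $v$. The new ball around $x$ is therefore the old one with $P$ replaced by $P'$.
\end{proof}

In particular, the new edges are links, and fragments keep their types. So every assembly of the vector of a coloured graph $G$ is a coloured graph whose fragments are the given pieces. The same holds for any balanced vector that uses only piece types occurring in $G$. Indeed, an assembly of such a vector is a union of components of an assembly of the vector of $G+\dots+G$.

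The next lemma allows us to change several links at once, even when their neighbourhoods overlap.

\begin{lemma}\label{lem:few}
Given $j$ and $r_0$, the following holds for all large enough $r$. If two assemblies of the fragments of a coloured graph differ in at most $j$ links each, then one is obtained from the other by a move along a $(j,r_0)$-pattern.
\end{lemma}

\begin{proof}
Let $S$ be the set of links of the first assembly that are not in the second. Let $E$ be the set of their tail vertices. There are fewer than $j^2$ distances between vertices of $E$. So for some $s=(r_0+1)(10j)^i$ with $i\leq j^2$, none of them lies in the interval $(s,10js]$. We take $r\geq10js$ for all these values of $s$.

Consider the equivalence relation on $E$ generated by having the same $r$-type and by being within distance $s$. Fix a vertex $u_0$ in each class. We claim that every $u$ in the class has a vertex $x_u$ within distance $js$ whose $(r-js)$-type is that of $u_0$. Start from $x_{u_0}=u_0$, and follow a chain of fewer than $j$ generating steps. In a step of distance at most $s$, keep the vertex. In a step between vertices of the same $r$-type, transport it by the isomorphism of their $r$-balls. This proves the claim.

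Take the balls $B_{(j+1)s}(x_u)$ as guards. Within a class they are copies of one model, by the unique colour-preserving isomorphisms. If $d(u,u')\leq s$, then $x_u$ and $x_{u'}$ have the same colour and are within distance $2r$, so they coincide. Otherwise $d(x_u,x_{u'})>8js$, and the two guards are disjoint.

Each link $uv\in S$ is a bridge of the guard around $x_u$, and we distinguish its image in the model. Every copy of this image has its tail within distance $js$ of the centre of its guard. As $s>r_0$, we have a $(j,r_0)$-pattern. Links in $S$ of the same kind have tails in the same class and have the same colours, so they are copies of the same bridge. The second assembly is obtained by permuting heads among such links.
\end{proof}

\subsection{From exact counts to thresholds}

\begin{lemma}\label{lem:threshold}
Let $K\subseteq\U$ be thin, of bounded degree, and aperiodic within $\U$. Assume that the following hold for some $r$.
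\begin{enumerate}
\item A coloured graph in $\U$ that has the same vector as a coloured graph in $K$ is in $K$.
\item If $\U=\Conn$ and $z$ is an atom with an assembly that is a tree, then for some $M$ no coloured graph in $K$ has a vector $m\geq Mz$.
\end{enumerate}
Then $K$ is definable within $\U$.
\end{lemma}

\begin{proof}
An FO sentence can say that all fragments have types in the kit, and can count each type up to a threshold. By Proposition~\ref{prop:colour}, it suffices to show that membership depends only on the vector up to some threshold.

Suppose not. For each $t$, take coloured graphs in $K$ and in $\U\setminus K$ whose vectors $m_t$ and $m'_t$ agree up to threshold $t$. After passing to a subsequence, there is a set $F$ of coordinates on which both sequences tend to infinity, and outside which they are constant and equal. Let $m$ be one of the vectors $m_t$ that is positive on $F$.

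Let $z_1,\dots,z_h$ be the atoms supported in $F$, and let $p$ witness aperiodicity. For large $t$, subtracting $m+p\sum_i z_i$ from $m_t$ or from $m'_t$ leaves a nonnegative balanced vector supported in $F$. So both $m_t$ and $m'_t$ have the form
\begin{equation}\label{eq:cone}
m+c_1z_1+\dots+c_hz_h
\end{equation}
with all $c_i\geq p$.

Let $X\in\U$ be an assembly of a vector of the form \eqref{eq:cone}, with arbitrary coefficients. We claim that, for each $i$, there is a pumping sequence starting at $X$ in which each step adds $z_i$ to the vector. For $\U=\All$, add copies of an assembly $Z$ of $z_i$. For $\U=\Conn$, the second assumption shows that $Z$ is not a tree. So it has a link $f$ with $Z-f$ connected. The assembly $X$ contains the piece types of $z_i$, and hence a link of the kind of $f$. Insert copies of $Z-f$ into that link.

Consequently, all vectors \eqref{eq:cone} have assemblies in $\U$. By aperiodicity and the first assumption, raising a coefficient that is at least $p$ does not change whether these assemblies are in $K$. So membership is the same for $m_t$ and $m'_t$, a contradiction.
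\end{proof}

\begin{proposition}\label{prop:all}
A thin language of bounded degree is definable within $\All$ if and only if it is aperiodic and $(2,r_0)$-closed for some $r_0$.
\end{proposition}

\begin{proof}
Necessity is Lemma~\ref{lem:necessary}. Conversely, for large $r$ every switch of links is a move along a $(2,r_0)$-pattern, by Lemma~\ref{lem:few}. Switches link all assemblies of a vector, so Lemma~\ref{lem:threshold} applies.
\end{proof}

\begin{theorem}\label{thm:char}
A language of bounded degree and bounded treewidth is definable within $\All$ if and only if it is Hanf-local and aperiodic.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:hanf}. Conversely, let $L$ be Hanf-local and aperiodic. By Lemma~\ref{lem:treelike}, Proposition~\ref{prop:thin} applies, and gives a thin language $K$ that is Hanf-local and aperiodic. By Lemma~\ref{lem:move}, $K$ is $(2,r_0)$-closed for some $r_0$. So $K$ is definable by Proposition~\ref{prop:all}, and hence so is $L$.
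\end{proof}

Neither condition implies the other. Disjoint unions of paths form an aperiodic language that is not Hanf-local. Edgeless graphs of even order form a Hanf-local language that is not aperiodic.

\section{Connected Graphs}\label{sec:conn}

Within $\Conn$ we have to pass from one connected assembly to another through connected ones. Results of this type are known for Euler tours \cite{Kotzig} and for degree sequences \cite{Taylor}. For general kits, no bounded number of simultaneous switches is enough.

\begin{example}\label{ex:spider}
Take a central piece with an edge $e_i$ to a piece $y_i$, for each $i$ modulo $h$. Add an edge $b_i$ from a new leaf to each $y_i$. Let $e_{i+1}$ and $b_i$ be the only edges of kind $i$. An assembly of these pieces is connected exactly when every $y_i$ is adjacent to the centre. There are just two such assemblies, and they differ in all edges.
\end{example}

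We show that this is the only obstruction, and that in a definable language its size is bounded.

\subsection{Rewiring connected assemblies}

\begin{definition}
An \emph{$n$-splitting} in a connected assembly consists of $2n$ distinct bridges $e_1,e'_1,\dots,e_n,e'_n$, with $e_i$ and $e'_i$ of the same kind, such that the tail sides of the $e_i$ and the head sides of the $e'_i$ are $2n$ pairwise disjoint sets.
\end{definition}

The \emph{distance} between two assemblies of the same pieces is the least number of switches that turn one into the other.

\begin{lemma}\label{lem:rewire}
Let $n\geq2$, and let $G,H$ be connected assemblies at distance more than $2n$. If $G$ has no $n$-splitting, then a third connected assembly lies on a shortest sequence of switches from $G$ to $H$.
\end{lemma}

\begin{proof}
Consider the permutation of the edges of $G$ that sends $e$ to the edge whose head is joined in $H$ to the tail of $e$. Call two distinct edges \emph{partners} if they lie in the same orbit. A switch multiplies the permutation by a transposition. So it reduces the distance to $H$ exactly when its two edges are partners. For an edge $f$ of $H$ that is not in $G$, the two edges of $G$ at the ports of $f$ are partners, and switching them creates $f$.

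Shortest sequences never touch a common edge of $G$ and $H$. We contract the common edges, which creates no new splitting. Now every edge has a partner. Assume that the conclusion fails. Then every switch of partners in $G$ gives two components, each containing one of the new edges.

\emph{Repairing.} After such a switch, choose any edge of $H$ between the two components, and create it by a switch. This removes one edge from each component. If either of them lies on a cycle, the result is connected. Otherwise there are again two components, all cycles survive, and we repeat.

Every step reduces the distance to $H$. So the process ends, and by our assumption it ends in $H$. A cycle present at the start can lose an edge only in the last step, and then only one. As $H$ has no edge of $G$, we conclude:
\begin{quote}
$(*)$ After a switch of partners in $G$, every cycle contains at most one edge of $G$.
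\end{quote}

\emph{$G$ is a tree.} Suppose that $G$ has a cycle $C$, possibly a loop. A switch that uses exactly one edge of $C$ leaves the assembly connected. So the partners of edges of $C$ lie on $C$, and $C$ has at least two edges. By $(*)$, every switch of partners destroys $C$. Hence all edges lie on $C$. Such a switch cuts $C$ into two cycles, so $C$ has at most four edges by $(*)$. This contradicts the bound on the distance.

Removing two partners from the tree $G$ leaves a middle part and two outer parts. Since their switch disconnects $G$, it joins the two ports in the middle part to each other, and the two outer ports to each other. So partners point the same way along the path through them. By $(*)$, at most one edge lies between them. Three edges that pairwise point the same way lie on a common path. It follows that each orbit lies on a path and has at most three edges.

\emph{Finding a star.} Let $e,e'$ be partners. Switch them, and take an edge $f$ of $H$ from the middle part to an outer part. The port of $f$ in the middle part is not on the new cycle, since otherwise the repair would end after one step. So it belongs to an edge $a$ of $G$ that lies in the middle part, off the path between $e$ and $e'$.

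The edge $a'$ of $G$ at the other port of $f$ is a partner of $a$. It is neither $e$ nor $e'$, because $a,e,e'$ do not lie on a path. So it lies in an outer part, and one of $e,e'$ is the unique edge between $a$ and $a'$. Neither $a$ nor $a'$ lies between $e$ and $e'$.

Iterating, we obtain edges $e_1,e_2,\dots$ such that $e_i$ is the unique edge between two partners $e_{i+1}$ and $b_i$, and $e_{i+2}\neq e_i$. The first repetition gives a cyclic sequence of $h\geq3$ distinct edges in which consecutive edges are adjacent. We renumber it $e_1,\dots,e_h$, with indices modulo $h$. A cycle in the line graph of a tree lies in the star of one vertex. So all $e_i$ share a piece $x$. Let $y_i$ be the other end of $e_i$. Then $b_i$ is attached at $y_i$.

The pairs $\{e_{i+1},b_i\}$, for odd $i<h$, form an $\lfloor h/2\rfloor$-splitting. Therefore $h<2n$. Now switch all $h$ pairs. They are disjoint, and so lie in different orbits. Thus each switch reduces the distance to $H$. Afterwards each $y_i$ is joined to $x$, and the part beyond $b_i$ is joined to $y_{i+1}$. The result is connected, and is at distance $h$ from $G$. It is therefore neither $G$ nor $H$, contrary to our assumption.
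\end{proof}

\begin{lemma}\label{lem:atoms}
Assume that $m$ has a connected assembly, and that none of its connected assemblies has an $n$-splitting. Let $z$ be an atom with an assembly $Z$ that is a tree with $h$ edges. Then $m\not\geq(nh+2)z$.
\end{lemma}

\begin{proof}
Root $Z$, and order its edges so that each comes after all edges below it. Let $Z_i$ be the spanning forest of $Z$ formed by the first $i$ edges. Suppose that $m\geq(nh+2)z$. We show by induction that some connected assembly of $m$ contains $n(h-i)+2$ disjoint copies of $Z_i$. This is clear for $i=0$. For $i=h$ it is absurd, since a copy of $Z$ is a whole component.

Fix such copies of $Z_i$. The next edge of $Z$ joins a port $p$ to the only unused port $q$ of a completed subtree. Among the connected assemblies that contain the fixed copies, take one with the most edges joining a copy of $p$ to a copy of $q$. Call the remaining copies of $p$ and $q$ \emph{free}. It suffices to show that fewer than $n$ copies of $p$ are free. The components can then be regrouped into enough copies of $Z_{i+1}$.

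Suppose that at least $n$ copies of $p$, and hence of $q$, are free. For a port $a$, let $a'$ be the port matched to it. For any free $p$ and $q$, the switch of $pp'$ and $qq'$ must disconnect the assembly, by maximality. The side $S_q$ of $qq'$ that contains $q$ is a completed subtree. It follows that $pp'$ is a bridge, and that its side $S_p$ containing $p$ is disjoint from $S_q$.

The sets $S_p$ thus avoid a common piece, so any two of them are nested or disjoint. Suppose that $S_{p_2}\subsetneq S_{p_1}$. Replace the edges $p_1p'_1$, $p_2p'_2$ and $qq'$ by $p_1q$, $p_2p'_1$ and $p'_2q'$. This moves the part between the two bridges into the edge $qq'$. The result is connected, which contradicts maximality. So the sets $S_p$ and $S_q$ are pairwise disjoint, and we have an $n$-splitting, a contradiction.
\end{proof}

\subsection{Characterisation within connected graphs}

A \emph{splitting pattern} of order $n$ and radius $r$, in a connected graph, is a $(2n,r)$-pattern of the following form. It has $n$ models, and the $i$th model has one distinguished bridge, with two copies $e_i$ and $e'_i$. These sites are bridges of the graph. The tail sides of the $e_i$ and the head sides of the $e'_i$, which we call the \emph{far sides}, are pairwise disjoint.

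\begin{proposition}\label{prop:conn}
From $d,n_1,r_1$ one can compute a $j$ with the following property. Let $K\subseteq\Conn$ be thin and of degree at most $d$, and let no graph in $K$ have a splitting pattern of order $n_1$ and radius $r_1$. Then $K$ is definable within $\Conn$ if and only if it is aperiodic within $\Conn$ and $(j,r_0)$-closed for some $r_0$.
\end{proposition}

\begin{proof}
Let $r>r_1$. To a link $uv$ of a coloured graph associate the subgraph $B_{r_1}(u)\cup B_{r_1}(v)$ of $B_r(u)$, in which $uv$ is a bridge. For two links of the same kind, these subgraphs are isomorphic and disjoint. Each of them meets those of a number of other links that is bounded in terms of $d$ and $r_1$. So we can compute an $n\geq2$, independent of $r$, such that any $n$-splitting yields a splitting pattern of order $n_1$ and radius $r_1$. Thus no coloured graph in $K$ has an $n$-splitting. Put $j=4n$.

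Necessity is Lemma~\ref{lem:necessary}. For the converse, take $r>r_1$ large enough for Lemma~\ref{lem:few}. Let $G\in K$ be coloured, and let $H$ be a connected assembly of the same pieces. We show that $H\in K$, by induction on the distance. If the distance is at most $2n$, then $G$ and $H$ differ in at most $j$ links each, and Lemma~\ref{lem:few} applies. Otherwise, Lemma~\ref{lem:rewire} gives a connected assembly that is closer to both, and we use the induction hypothesis twice.

This is the first assumption of Lemma~\ref{lem:threshold}. It also shows that no connected assembly of the vector of $G$ has an $n$-splitting. So Lemma~\ref{lem:atoms} gives the second assumption.
\end{proof}

The hypothesis on splitting patterns is necessary for definability. For regular languages, the order can be fixed in advance.

\begin{lemma}\label{lem:pump}
From a $b$-thin regular language $K\subseteq\Conn$ one can compute an $n_1$ with the following property. If $K$ is definable within $\Conn$, then for some $r_1$ no graph in $K$ has a splitting pattern of order $n_1$ and radius $r_1$.
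\end{lemma}

\begin{proof}
Let $G\in K$ have a splitting pattern. Take a spanning tree, rooted outside all far sides. Mark the ends of the at most $b$ remaining edges by distinct new labels. Membership in $K$ is a CMSO property of the marked tree. The \emph{state} of a tree edge is the CMSO type of the rooted subtree below it, for a rank and moduli that suffice for this property.

A \emph{context} is the part of the tree between two edges of the same state, one above the other. It contains no marks, so only these two edges join it to the rest of $G$. Inserting copies of a context into an edge with that state changes no state, and the graph stays in $K$.

Call a site \emph{good} if some context contains its guard and its far side, and \emph{bad} otherwise. We claim that there is a computable bound on the number of bad sites. The sites are pairwise incomparable edges of a tree of bounded degree. If there are many bad sites, then they hang off some path from the root at many different vertices. So two edges of this path have the same state and at least three bad sites between them. The guards are disjoint, so at most two of them contain one of these two edges. Hence the guard of one of the three sites, being connected, lies in the context. So does its far side, a contradiction.

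Let $n_1$ exceed the bound. Suppose that $K$ is definable, and take $r,t$ from Theorem~\ref{thm:hanf}. Suppose that $G\in K$ has a splitting pattern of order $n_1$ and radius $2r$. Both sites of some pair are good. Insert $t+b+1$ copies of each of their two contexts. We obtain a graph $G'\in K$ with $t+b+1$ copies of this pair, complete with guards and far sides.

Exchange the heads in $b+1$ of these pairs. By Lemma~\ref{lem:move}, all $r$-types are preserved. Each exchange joins two far sides into a separate component, and adds an edge to the connected remainder. Delete the separate components. Every $r$-type that occurs in them still occurs at least $t$ times, in the far sides of the other pairs. The resulting graph is connected and $\approx_r^t$-equivalent to $G'$, so it is in $K$. But its cyclomatic number exceeds $b$. This contradiction shows that $r_1=2r$ is as required.
\end{proof}

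\section{Deciding Membership}\label{sec:decide}

The conditions found so far ask whether a suitable radius exists. The next lemma decides this, and takes the place of a delay theorem. Isomorphism of large guards cannot be expressed in CMSO. We avoid expressing it by folding the guards onto their models.

\begin{lemma}\label{lem:delay}
Let $K$ be a $b$-thin regular language, and let $j\geq1$. Let $\Phi$ be a CMSO property of a graph and the sites of a pattern, the latter named by constants and grouped by distinguished bridge. One can decide whether there is an $r$ such that no graph in $K$ has a $(j,r)$-pattern satisfying $\Phi$. If there is, one can compute it.
\end{lemma}

\begin{proof}
From a graph $G\in K$ with a $(j,1)$-pattern, we build a graph $J$. Subdivide twice each edge that is not in a guard. Label each new vertex by the index of the guard, if any, that contains its old neighbour. Then identify all guards that are copies of the same model. Mark the new vertices, the models and the distinguished bridges, and record which indices belong to which model.

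The graph $G$ and its sites are defined by monadic formulas in $j$ copies of $J$. So a computable CMSO sentence says that $J$ arises from a graph in $K$ and a pattern satisfying $\Phi$.

Guards are connected, so identifying two of them raises the cyclomatic number by at most one. At most $j$ components of $G$ contain guards. Hence $J$ is $(jb+j)$-thin, and its treewidth is at most $jb+j+1$.

Finally, the pattern fails to be a $(j,r)$-pattern exactly when some model contains a path with at most $r$ vertices from an end of a distinguished bridge to a neighbour of a subdivision vertex. This condition uses the atom $|X|\leq r$ positively. We ask whether, for some $r$, it holds in every $J$ that satisfies the sentence above. Theorem~\ref{thm:cost} answers this question.
\end{proof}

\begin{lemma}\label{lem:aperiodic}
It is decidable whether a $b$-thin regular language $K\subseteq\U$ is aperiodic within $\U$.
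\end{lemma}

\begin{proof}
In a pumping sequence, membership of $G_i$ depends only on the CMSO type of the $i$ inserted copies. This type is the $i$th power of an element of a finite semigroup, whose size has a computable bound. So we can compute a $p$ such that, in every pumping sequence, membership has period $p$ for $i\geq p$. Then $K$ is aperiodic within $\U$ if and only if membership is always constant for $p\leq i\leq2p$.

This is a CMSO property of the graph $G+Z$, suitably marked. It can fail only if some $G_i$ with $i\geq1$ is in $K$, and then $G+Z$ is $b$-thin. So Theorem~\ref{thm:cost} decides whether it always holds.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\U$ be the class of all graphs or the class of connected graphs. There is an algorithm that, given a CMSO sentence defining a language $L\subseteq\U$ and bounds on the degree and treewidth of $L$, decides whether $L$ is first-order definable within $\U$.
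\end{theorem}

\begin{proof}
The algorithm has three steps.

First, decide whether there is an $n$ such that all graphs in $L$ are almost $n$-tree-like. The definition uses $n$ only in positive size bounds, so Theorem~\ref{thm:cost} applies. If there is no such $n$, then $L$ is not definable, by Lemma~\ref{lem:treelike}. Otherwise compute the thin regular language $K$ of Proposition~\ref{prop:thin}, which is definable within $\U$ exactly when $L$ is.

Second, compute a number $j$. If $\U=\All$, put $j=2$. If $\U=\Conn$, compute $n_1$ by Lemma~\ref{lem:pump}. Use Lemma~\ref{lem:delay} to decide whether, for some $r_1$, no graph in $K$ has a splitting pattern of order $n_1$ and radius $r_1$. If there is no such $r_1$, then $K$ is not definable. Otherwise compute $r_1$, and take $j$ from Proposition~\ref{prop:conn}.

Third, decide by Lemma~\ref{lem:aperiodic} whether $K$ is aperiodic within $\U$. Decide also whether $K$ is $(j,r_0)$-closed for some $r_0$. This is Lemma~\ref{lem:delay}, with $\Phi$ saying that one of the finitely many moves at the named sites gives a graph in $\U\setminus K$. By Propositions~\ref{prop:all} and~\ref{prop:conn}, $K$ is definable if and only if both answers are positive.
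\end{proof}

\begin{example}
Paths with a marked first and last vertex are definable within $\Conn$. So a regular word language is definable in $\mathrm{FO}(A,\mathit{min},\mathit{max},N)$ exactly when its language of paths is definable within $\Conn$, and Theorem~\ref{thm:main} decides this. The same reasoning applies to circular words. It applies to ranked trees with child relations too, once each vertex is labelled by its position among its siblings and by its depth modulo three, shifted by an arbitrary constant. To see that these labels do no harm, use the encoding below, which needs no depth labels.
\end{example}

A finite relational structure can be encoded as a graph with a labelled vertex for each element, each tuple, and each position in a tuple. The encoding and its inverse are first-order, and its image is first-order definable. It preserves connectivity, bounded degree and bounded treewidth. Theorem~\ref{thm:main} therefore holds for any finite relational vocabulary. In particular it covers ranked trees with child relations and no further labels, since these are definable among connected structures.

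\section{Conclusion}\label{sec:concl}

For graph languages of bounded degree and treewidth, first-order definability forces a nearly acyclic shape. It then comes down to aperiodicity and invariance under boundedly many simultaneous exchanges of edges, and in the connected case to a bound on splitting patterns. For regular languages all these conditions are decidable. We have made no attempt to optimise the algorithm.

Bounded degree is used throughout, and we do not know whether Theorem~\ref{thm:main} holds without it. We have also treated only the classes $\All$ and $\Conn$. If the sentence may assume that its input is an unrooted tree, or has bounded treewidth, then the problem is a different one. For unrooted trees, for instance, the argument of Lemma~\ref{lem:pump} leaves the class, and Example~\ref{ex:spider} can occur with unboundedly many legs.

Finally, our conditions are combinatorial. The kinds of a kit form an involutory alphabet, and on paths a move is the reversal that underlies locally hermitian products. It would be interesting to extend those products to graph algebras, and to state Theorem~\ref{thm:char} as a decomposition theorem.

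\end{document}
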